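# Throughput Gain of Full-Duplex Operation in Multiple Antenna Relay Networks: A Sharp Factor of Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider wireless relay networks with arbitrary topology, path losses, antenna numbers and traffic, and determine how much full-duplex (FD) operation can gain over half-duplex (HD) operation. Under ergodic Rayleigh fading, HD nodes can reproduce every FD code with a slowdown of at most $4+\epsilon$. This holds at every signal-to-noise ratio, with a power offset polynomial in the chromatic number of the network. For static channels and almost all channel gains, the FD degrees-of-freedom region is contained in four times the HD region. In both regimes, the worst-case degrees-of-freedom gain on a given topology is exactly its fractional covering number by directed cuts. The constant four cannot be lowered, even for single antenna Rayleigh fading networks with one source and one destination. The main tool is a linear precoder and combiner that preserves the superposition of signals at all receivers at once, although no node transmits while it listens.

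## I. Introduction

A full-duplex (FD) node transmits and receives in the same band at the same time. The price is loop interference (LI), which has to be suppressed in hardware or by spatial processing [1]. Mohammadi *et al.* [2] optimized the beamformers and the energy harvesting time of a wireless-powered multiple antenna FD relay, and showed how strongly the FD gain depends on these choices. Behind such studies lies a more basic question. If LI is removed completely, and both FD and half-duplex (HD) networks use their best strategies, how large can the gain be?

For one two-way link or one relay, the answer is a factor of two. This factor is sometimes applied to larger networks as well [3, Remark 2]. Network-level comparisons have been made for particular interference and access models [4], [5]. Degrees-of-freedom (DoF) comparisons are available for small networks [6] and for fully connected networks [7]. With a single source and destination, both capacities are within an additive constant of their cut-set bounds [8]–[10]. A random schedule and submodularity then bound the gain by four, up to an additive term. With several flows the cut-set bound is loose, and this argument fails. HD substitutes for FD nodes have been built from on-off signatures [11] and from alternating relays [12], but they do not reproduce a general FD strategy.

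The obstacle is superposition. An FD strategy may rely on interference neutralization, alignment or over-the-air computation, each of which needs several signals to add with prescribed coefficients. An HD schedule that activates each link for a quarter of the time presents a different subset of these signals in each slot.

We show that the missing superpositions can be recovered with a vanishing extra cost in time. The comparison does not require knowledge of either capacity region. The contributions are as follows.

1. We construct precoders and combiners that turn any HD schedule in which each link is active in $k$ out of $T$ slots into $k$ uses of an FD network (Propositions 2 and 3).

2. For ergodic Rayleigh fading, we prove that the capacity regions satisfy
$$\mathcal C_{\sf FD}(P)\subseteq(4+\epsilon)\,\mathcal C_{\sf HD}\big(\chi^{O(\epsilon^{-3})}P\big)$$
for every power $P$, all path losses and all traffic patterns. Here $\chi$ is the chromatic number of the network (Proposition 4).

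3. For ergodic fading, and also for almost all static channels, we prove that the DoF regions satisfy $\mathcal D_{\sf FD}\subseteq\gamma\,\mathcal D_{\sf HD}$. The number $\gamma<4$ is the value of a linear program on the topology (Propositions 4 and 5).

4. We show that $\gamma$ is optimal for every topology, and that single antenna networks with one source and one destination have gains arbitrarily close to four (Propositions 7 and 8).

Several known ideas enter the proofs. The partial fractions in Section III are those of Goppa and Reed–Solomon codes [13]. Polynomial signal spaces come from interference alignment [14], [15] and its use for computation [16], [17]. The matching of fading states comes from [18], and the parallel execution of many copies of a code from [19]. The constant $1/4$ is classical for directed cuts, including in acyclic digraphs [20], [21].

Section II gives the system model, and Section III develops the linear processing. Sections IV and V treat ergodic and static channels. Section VI proves tightness, and Section VII concludes. The longer proofs are in the appendices.

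*Notation:* $[n]=\{1,\dots,n\}$, and $\log$ is to base two. $\|\cdot\|$ is the Euclidean or spectral norm, $(\cdot)^\dagger$ is the conjugate transpose, and $\mathcal{CN}$ is the circularly symmetric complex Gaussian law. The product $\mathbf a\circ\mathbf b$ and the quotient $\mathbf a/\mathbf b$ are entrywise.

## II. System Model and Problem Formulation

There are $N$ nodes, each with any number of transmit and receive antennas. A *link* joins a transmit antenna of one node to a receive antenna of another. There are $M\ge1$ links.

Each link has gain $a_l\xi_l$ for an index $l\in[m]$. The constant $a_l\ne0$ models path loss, and $\boldsymbol\xi=(\xi_1,\dots,\xi_m)$ is the channel state. Different links have different indices, except that two opposite links between the same two nodes may share one. Reciprocal channels are therefore included.

Let $\mathbf H_{ji}(\boldsymbol\xi)$ be the matrix of gains from node $i$ to node $j$, with zeros where there is no link. In the FD network, node $j$ receives
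$$\mathbf y_j[t]=\sum_{i\neq j}\mathbf H_{ji}(\boldsymbol\xi[t])\,\mathbf x_i[t]+\mathbf n_j[t],\tag{1}$$
where all noise samples are independent $\mathcal{CN}(0,1)$. The HD network has the same links, but in each slot every node either listens, with $\mathbf x_j[t]=\mathbf 0$, or transmits and observes nothing. We consider two regimes:

- *Ergodic:* the states $\boldsymbol\xi[t]$ are independent $\mathcal{CN}(\mathbf 0,\mathbf I_m)$ vectors.
- *Static:* $\boldsymbol\xi[t]=\boldsymbol\xi$ for the whole transmission.

All nodes know the current state and share a source of randomness.

The traffic is any finite family of independent uniform messages. Each originates at one node and is wanted by a nonempty set of other nodes. In a code of length $n$, the signal and the mode of a node are arbitrary functions of its messages, its past observations, the states so far and the shared randomness. Every node satisfies $\frac1n\sum_t\mathbb E\|\mathbf x_i[t]\|^2\le P$.

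The capacity regions $\mathcal C_{\sf FD}(P)$ and $\mathcal C_{\sf HD}(P)$ are the closures of the sets of rate vectors achievable with vanishing error probability. The DoF region $\mathcal D$ is the closure of the set of limits of $\mathbf R(P)/\log P$ as $P\to\infty$, where $\mathbf R(P)\in\mathcal C(P)$. Clearly $\mathcal C_{\sf HD}(P)\subseteq\mathcal C_{\sf FD}(P)$. We seek the best inclusion in the other direction.

*Remark 1:* An ideal FD node can imitate residual LI, because it knows its own signal. A node with an external supply can imitate a wireless-powered node of the same average power. Our upper bounds therefore also cover networks of relays of the type in [2], with $P$ the largest average transmit power.

The following reduction is used in both regimes.

**Proposition 1.** *Fix $P,P',\Gamma>0$. Suppose that, for every FD code of power $P$ and length $n$, every $\eta>0$ and arbitrarily large $\ell$, the HD network can carry $\ell$ independent message tuples of that code so that:*

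- *it uses at most $\Gamma n\ell$ slots, and expected energy at most $P'\Gamma n\ell$ per node;*
- *the error probability of each tuple exceeds that of the FD code by at most $\eta$.*

*Then $\mathcal C_{\sf FD}(P)\subseteq\Gamma\,\mathcal C_{\sf HD}(P')$.*

*Proof:* Take an FD code with error probability at most $\eta$. Protect each message by an outer code of length $\ell$ over its message set, with relative distance above $2\sqrt{2\eta}$. Shared one-time pads make the $\ell$ tuples independent and uniform.

By Markov's inequality, with probability at least $1-\sqrt{2\eta}$ at most a fraction $\sqrt{2\eta}$ of the tuples are in error. In that case all outer decoders succeed. By the Gilbert–Varshamov bound, the outer rates can be made to tend to one as $\eta\to0$. ∎

## III. Joint Transmit/Receive Processing

### A. Schedules

The *topology* $\mathcal G$ is the digraph with an arc $(i,j)$ whenever some link goes from $i$ to $j$. A *$(T,k)$-schedule* gives each node $i$ a set $S_i\subseteq[T]$ of transmit slots such that
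$$|S_i\setminus S_j|\ge k\ge1\quad\text{for every arc }(i,j).$$

Let $\gamma=\gamma(\mathcal G)$ be the least possible value of $T/k$. This is the fractional covering number of $\mathcal G$ by directed cuts. Linear programming duality gives
$$\frac1\gamma=\max_{\text{law of }S}\ \min_{(i,j)}\Pr(i\in S,\ j\notin S)=\min_{\lambda}\ \max_{S\subseteq[N]}\sum_{(i,j):\,i\in S,\,j\notin S}\lambda_{ij},\tag{2}$$
where $(i,j)$ ranges over arcs and $\lambda$ over probability weights on the arcs. The first program has a rational optimizer, so some schedule attains $\gamma$.

Let $\chi$ be the chromatic number of the underlying undirected graph. Letting a uniformly chosen set of $\lfloor\chi/2\rfloor$ color classes transmit gives, as in [21, Theorem 2.1],
$$\gamma\le\frac{\chi(\chi-1)}{\lfloor\chi^2/4\rfloor}<4.\tag{3}$$

### B. Partial Fraction Scheme

Fix a $(T,k)$-schedule and put $K=T+k$. Choose distinct complex numbers $\zeta_1,\dots,\zeta_K$. The first $T$ label the HD slots. The others, written $\beta_\nu=\zeta_{T+\nu}$, label the FD slots to be reproduced. Define
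$$\pi_i(u)=\prod_{\tau\in S_i}(u-\zeta_\tau),\qquad \pi_{ij}(u)=\prod_{\tau\in S_i\cap S_j}(u-\zeta_\tau),$$
$$f_{i,\nu}(u)=\pi_i(\beta_\nu)\prod_{\nu'\ne\nu}\frac{u-\beta_{\nu'}}{\beta_\nu-\beta_{\nu'}}.$$

The $T\times k$ precoder $\mathbf A_i^0$ and the $k\times T$ combiner $\mathbf B_j^0$ have entries
$$A_i^0(\tau,\nu)=\frac{f_{i,\nu}(\zeta_\tau)}{\pi_i'(\zeta_\tau)}\quad(\tau\in S_i),\qquad B_j^0(\nu,\tau)=\frac1{\beta_\nu-\zeta_\tau}\quad(\tau\notin S_j),\tag{4}$$
and zeros elsewhere. They thus respect the HD constraint.

For $\sigma\in[K]$, let $w_{ij}(\sigma)=\pi_{ij}(\zeta_\sigma)$ if $\sigma\notin S_i\cap S_j$, and $w_{ij}(\sigma)=1$ otherwise. These weights are nonzero, and $w_{ij}=w_{ji}$.

**Proposition 2.** *For every arc $(i,j)$,*
$$\mathbf B_j^0\,\mathsf{diag}\big(w_{ij}(1),\dots,w_{ij}(T)\big)\,\mathbf A_i^0=\mathsf{diag}\big(w_{ij}(T+1),\dots,w_{ij}(K)\big).\tag{5}$$

*Proof:* The polynomial $\pi_i/\pi_{ij}$ has $|S_i\setminus S_j|\ge k$ simple zeros, whereas $\deg f_{i,\nu'}<k$. Hence the following rational function equals the sum of its principal parts:
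$$\frac{f_{i,\nu'}(u)\,\pi_{ij}(u)}{\pi_i(u)}=\sum_{\tau\in S_i\setminus S_j}\frac{w_{ij}(\tau)\,A_i^0(\tau,\nu')}{u-\zeta_\tau}.$$
At $u=\beta_\nu$, the right side is entry $(\nu,\nu')$ of the product in (5). The left side is $\pi_{ij}(\beta_\nu)$ if $\nu=\nu'$, and zero otherwise. ∎

The precoder does not depend on the receiver, and the combiner does not depend on the transmitter. Superpositions are therefore preserved, provided that the gains vary across the slots in proportion to $w_{ij}$. The next two subsections remove this proviso.

### C. Scheme for Rayleigh Fading

The weights in (5) have unequal magnitudes, while Rayleigh fading supplies the same variance in every slot. The variances can be equalized with a small loss of rate.

**Proposition 3.** *Given a $(T,k)$-schedule and an integer $J\ge2$, there are integers $T_1,k_1$ with*
$$\frac{T_1}{k_1}=\frac Tk\cdot\frac{J+1}{J-1},$$
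*an assignment of modes for $T_1$ slots, and matrices $\mathbf A_i\in\mathbb C^{T_1\times k_1}$, $\mathbf B_i\in\mathbb C^{k_1\times T_1}$ such that:*

1. *Row $\tau$ of $\mathbf A_i$ is zero if $i$ listens in slot $\tau$. Column $\tau$ of $\mathbf B_i$ is zero if $i$ transmits in slot $\tau$.*
2. *$\max_i\|\mathbf A_i\|^2\,\max_j\|\mathbf B_j\|^2\le2^{22JT}$.*
3. *For each adjacent pair of nodes there are jointly distributed vectors $\mathbf h\in\mathbb C^{T_1}$ and $\mathbf g\in\mathbb C^{k_1}$, each entry of which is $\mathcal{CN}(0,1)$, such that every arc $(i,j)$ between the two nodes satisfies*
$$\mathbf B_j\,\mathsf{diag}(\mathbf h)\,\mathbf A_i=\mathsf{diag}(\mathbf g).\tag{6}$$

*Proof:* See Appendix I. ∎

### D. Scheme for Polynomial Signals

A static channel offers no variation across slots. We then treat the gains as indeterminates $\mathbf z=(z_1,\dots,z_m)$ and obtain the weights by rescaling these variables.

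Take $\zeta_\sigma=\sigma$, so that all quantities in (5) are rational. Let $\mathbf w(\sigma)\in\mathbb Q^m$ have $l$th entry $w_{ij}(\sigma)$, where $\{i,j\}$ is the node pair of index $l$.

Suppose that node $i$ holds polynomial vectors $\mathbf p_{i,\nu}(\mathbf z)$ for $\nu\in[k]$, and that node $j$ wants $\mathbf q_{j,\nu}=\sum_i\mathbf H_{ji}(\mathbf z)\mathbf p_{i,\nu}$. Define
$$\mathbf s_{i,\tau}(\mathbf z)=\sum_\nu A_i^0(\tau,\nu)\,\mathbf p_{i,\nu}\Big(\mathbf z\circ\frac{\mathbf w(T+\nu)}{\mathbf w(\tau)}\Big),\qquad \mathbf r_{j,\tau}=\sum_i\mathbf H_{ji}(\mathbf z)\,\mathbf s_{i,\tau}.\tag{7}$$
Since $\mathbf H_{ji}(\mathbf z\circ\mathbf w(\sigma))=w_{ij}(\sigma)\mathbf H_{ji}(\mathbf z)$, identity (5) gives
$$\sum_\tau B_j^0(\nu,\tau)\,\mathbf r_{j,\tau}\big(\mathbf z\circ\mathbf w(\tau)\big)=\mathbf q_{j,\nu}\big(\mathbf z\circ\mathbf w(T+\nu)\big).\tag{8}$$
Thus $\mathbf s_{i,\tau}=\mathbf 0$ whenever $i$ listens, and the polynomials $\mathbf r_{j,\tau}$ of the listening slots of $j$ determine every $\mathbf q_{j,\nu}$.

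## IV. Ergodic Throughput

We can now prove the main result for fading channels.

**Proposition 4.** *In the ergodic regime, for every $(T,k)$-schedule, every integer $J\ge2$ and every $P>0$,*
$$\mathcal C_{\sf FD}(P)\subseteq\frac Tk\cdot\frac{J+1}{J-1}\;\mathcal C_{\sf HD}\big(2^{22JT}P\big).\tag{9}$$
*Consequently $\mathcal D_{\sf FD}\subseteq\gamma\,\mathcal D_{\sf HD}$. Moreover, there is an absolute constant $c_0$ such that, for $0<\epsilon\le1$,*
$$\mathcal C_{\sf FD}(P)\subseteq(4+\epsilon)\,\mathcal C_{\sf HD}\big(\chi^{c_0/\epsilon^3}P\big).\tag{10}$$

*Proof:* Put $c=2^{22JT}$ and $b=\max_j\|\mathbf B_j\|$. Fix $\eta>0$ and an FD code of length $n$ and power $P$. A *batch* consists of $k_1$ copies of this code. We use $n$ phases, and phase $t$ reproduces slot $t$ of every copy. This preserves causality.

*Step 1: One batch with prescribed states.* In each phase, the nodes use the shared randomness to draw a pair $(\mathbf h_l,\mathbf g_l)$ as in Proposition 3, independently for each index $l$. Each of the vectors $\mathbf h(\tau)=(h_l(\tau))_l$ and $\mathbf g(\nu)=(g_l(\nu))_l$ is then $\mathcal{CN}(\mathbf 0,\mathbf I_m)$.

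Copy $\nu$ treats $\mathbf g(\nu)$ as its channel state and produces inputs $\mathbf x_i(\nu)$. In slot $\tau$, node $i$ sends $b\sum_\nu A_i(\tau,\nu)\mathbf x_i(\nu)$. Suppose for now that this slot has state exactly $\mathbf h(\tau)$. Applying (6) link by link gives
$$\frac1b\sum_\tau B_j(\nu,\tau)\,\mathbf y_j(\tau)=\sum_i\mathbf H_{ji}(\mathbf g(\nu))\,\mathbf x_i(\nu)+\tilde{\mathbf n}_j(\nu).$$

At each antenna, the noise across $\nu$ has covariance $\mathbf B_j\mathbf B_j^\dagger/b^2\preceq\mathbf I$. The node adds independent Gaussian noise to make this covariance $\mathbf I$. Each copy now has exactly the law of a run of the FD code. The expected energy of a node over the $n$ phases is at most $cnk_1P$.

We also impose an energy cap $\mathcal E$ per node and batch. A node that would exceed the cap stays silent. By Markov's inequality, a large $\mathcal E$ changes the outcome with probability at most $\eta/3$.

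*Step 2: Approximate states.* Partition $\mathbb C^m$ into finitely many cubes of side $\epsilon'$ covering the ball of radius $1/\epsilon'$, together with one remainder cell. Replace the state of slot $\tau$ by a fresh draw $\boldsymbol\xi(\tau)$ from $\mathcal{CN}(\mathbf 0,\mathbf I_m)$, conditioned to lie in the cell of $\mathbf h(\tau)$. All processing is unchanged.

As $\epsilon'\to0$, the difference $\boldsymbol\xi(\tau)-\mathbf h(\tau)$ tends to zero in probability. Given equal histories and the states, the received signals of the two systems are Gaussian with the same covariance. Their means differ by $O\big(\sqrt{\mathcal E}\max_\tau\|\boldsymbol\xi(\tau)-\mathbf h(\tau)\|\big)$.

The systems can therefore be coupled, phase by phase, to agree with probability $1-o(1)$. For small $\epsilon'$, each error probability grows by at most $\eta/3$. The expected energy grows by at most $\mathcal E\cdot o(1)$.

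*Step 3: Matching.* Run $\ell'$ batches in parallel and fix $\delta>0$. In each phase, give each $\tau\in[T_1]$ a segment of $\lceil(1+\delta)\ell'\rceil$ physical slots, with the modes of slot $\tau$. Assign each physical slot to the first unserved batch whose $\mathbf h(\tau)$ lies in the cell of the current state. If there is none, leave the slot idle. This rule is causal.

The prescribed and physical states have the same law, and there are finitely many cells. By the law of large numbers, all batches are served in all segments with probability tending to one as $\ell'\to\infty$. The nodes stop if a shortage occurs.

If the segments were instead prolonged until every batch was served, each batch would have the law of Step 2. The actual scheme uses no more energy than this one, and differs from it with probability at most $\eta/3$ for large $\ell'$.

Proposition 1 now applies with $\Gamma=(1+2\delta)T_1/k_1$ and $P'=cP$. The extra energy of Step 2 is absorbed because $\Gamma>1$. Letting $\delta\to0$ proves (9). An optimal schedule and $J\to\infty$ give the DoF statement.

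*Step 4: A short schedule.* Put $\theta=\epsilon/40$ and $T=\lceil\theta^{-2}\ln\chi\rceil$. Give each color class an independent uniform subset of $[T]$. By Hoeffding's inequality, the probability that some ordered pair of colors has $|S_i\setminus S_j|<(1/4-\theta)T$ is at most $\chi(\chi-1)e^{-2\theta^2T}<1$.

Hence there is a schedule with $T/k\le4/(1-\epsilon/10)$. With $J=\lceil20/\epsilon\rceil+1$, the factor in (9) is at most $4+\epsilon$, and $JT=O(\epsilon^{-3}\log\chi)$. This proves (10). ∎

*Remark 2:* The HD schedule in this proof is fixed in advance. The power offset does not depend on the path losses, antenna numbers or traffic. If each node has a bounded number of neighbors, it does not depend on the network size either.

## V. Instantaneous Throughput

We next consider transmission within one fading block, which is the setting of the instantaneous throughput in [2].

**Proposition 5.** *In the static regime, for Lebesgue-almost every $\boldsymbol\xi\in\mathbb C^m$ and every traffic pattern,*
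$$\mathcal D_{\sf FD}\subseteq\gamma\,\mathcal D_{\sf HD}.\tag{11}$$

*Proof:* See Appendix II. ∎

In particular, (11) holds with probability one for any fading law with a joint density, including Rician and correlated fading. The proof approximates each FD signal by a scaled integer polynomial in the channel gains and delivers the resulting superpositions through (8). The approximation errors are conveyed separately, at a negligible cost in DoF.

## VI. Tightness and Discussion

The examples rely on the following form of the cut-set bound. For a node set $\Omega$, let $R(\Omega)$ be the total rate of the messages that originate in $\Omega$ and are wanted outside it. A link $e$ is *active* when its first node transmits and its second node listens. We write $a_e\xi_e$ for its gain.

**Proposition 6.** *For every $\mathbf R\in\mathcal C_{\sf HD}(P)$, there is a probability law on transmit sets such that, for all $\Omega$,*
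$$R(\Omega)\le\sum_{e:\,\Omega\to\Omega^c}\theta_e\log(1+|a_e|^2P)+C_0.\tag{12}$$
*Here $\theta_e$ is the probability that $e$ is active. The constant $C_0$ depends on neither $P$ nor the path losses.*

*Proof:* See Appendix III. ∎

### A. Arbitrary Topology

**Proposition 7.** *For every topology $\mathcal G$ and every $\epsilon>0$, there is a network with topology $\mathcal G$ and unicast traffic whose FD sum DoF is at least $\gamma(\mathcal G)-\epsilon$ times its HD sum DoF. This holds in the ergodic regime and for almost every static channel.*

*Proof:* Choose positive integers $n_{ij}$ whose proportions approximate an optimal $\lambda$ in (2). Realize each arc $(i,j)$ by $n_{ij}$ links, each with its own two antennas and its own message from $i$ to $j$. The FD network achieves sum DoF $\sum n_{ij}$.

For the HD network, add (12) over the sets $\Omega=[N]\setminus\{j\}$. The sum DoF is at most
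$$\sum_e\theta_e\le\max_S\sum_{i\in S,\,j\notin S}n_{ij}.$$
The claim follows from (2). ∎

Thus $\gamma(\mathcal G)$ is the exact worst-case DoF gain of the topology. By (3), it is at most two for bipartite networks. These include trees, layered networks and the two-hop system of [2], which explains the familiar factor.

For the complete digraph, taking all $n_{ij}=1$ gives a gain of exactly $N(N-1)/\lfloor N^2/4\rfloor$. Three nodes already suffice to triple the sum DoF.

### B. One Source, One Destination and Single Antennas

The networks of Proposition 7 have many flows and isolated antenna pairs. Neither feature is needed to approach four.

**Proposition 8.** *For every $\epsilon>0$, there are a single antenna network with one source and one destination, and link exponents $\alpha_e>0$, with the following property. In the ergodic regime with $|a_e|^2=\rho^{\alpha_e}$, the capacities satisfy*
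$$\liminf_{\rho\to\infty}\frac{C_{\sf FD}(1)}{C_{\sf HD}(c)}\ge4-\epsilon\quad\text{for every fixed }c>0.\tag{13}$$
*The network can be chosen acyclic, or alternatively reciprocal.*

*Proof:* See Appendix IV. ∎

Hence no topology-dependent power offset would allow a constant below four in (10).

These results are information-theoretic limits. The schemes need global channel knowledge and long delays, and the power offset in (9) is large. We have not shown that the offset can be removed at finite signal-to-noise ratio. Proposition 5 makes no claim about its exceptional set of channel gains.

## VII. Conclusion

We determined the worst-case FD gain of relay networks with arbitrary topology and traffic. Under ergodic Rayleigh fading, and for almost all static channels, the worst-case DoF gain of a topology is its fractional covering number by directed cuts. This number is always below four, and four is the best universal constant. Although FD strategies can exploit superposition in elaborate ways, the worst case is the same as for scheduling isolated links.

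## Appendix I: Proof of Proposition 3

Let $\zeta_1,\dots,\zeta_K$ be the $K$th roots of unity. For fixed $\sigma$, the factors $|\zeta_\sigma-\zeta_{\sigma'}|$ with $\sigma'\neq\sigma$ are at most $2$, and their product is $K$. Every subproduct therefore lies in $[2^{-K},2^K]$.

It follows that the entries of $\mathbf A_i^0$ and $\mathbf B_j^0$ have modulus at most $8^K$ and $2^K$, respectively. Thus
$$2^{-K}\le|w_{ij}(\sigma)|\le2^K,\qquad\|\mathbf A_i^0\|\le16^K,\qquad\|\mathbf B_j^0\|\le4^K.\tag{14}$$

*Grids.* Let $U_d$ be the set of $d$th roots of unity. Put $\varrho=4^K$ and $\mathcal U=U_J^K$. Form $\mathcal U_\sigma$ by replacing the $\sigma$th factor of $\mathcal U$ with $\varrho U_{J+1}$ if $\sigma\le T$, and with $\varrho U_{J-1}$ if $\sigma>T$.

The HD slots are the pairs $(\tau,\mathbf v)$ with $\tau\le T$ and $\mathbf v\in\mathcal U_\tau$. Node $i$ transmits in such a slot when $\tau\in S_i$. The FD slots are the pairs $(\sigma,\mathbf v)$ with $\sigma>T$ and $\mathbf v\in\mathcal U_\sigma$. Hence
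$$T_1=T(J+1)J^{K-1},\qquad k_1=k(J-1)J^{K-1}.$$

*Interpolation.* Let $\mathbf E_\sigma$ map functions on $\mathcal U$ to functions on $\mathcal U_\sigma$ by Lagrange interpolation in coordinate $\sigma$, with the other coordinates fixed. Let $\mathbf F_\sigma$ be the analogous map from $\mathcal U_\sigma$ to $\mathcal U$.

Each map consists of an inverse discrete Fourier transform, a rescaling of coefficients, and an evaluation in which at most two coefficients are aliased together. Parseval's identity gives
$$\|\mathbf E_\sigma\|\le\sqrt2\,\varrho^{J-1},\qquad\|\mathbf F_\sigma\|\le\sqrt2.\tag{15}$$

Let $\mu(\mathbf v)$ be a polynomial of degree at most one in each variable. Write $\mathbf D$ and $\mathbf D_\sigma$ for multiplication by $\mu$ on $\mathcal U$ and on $\mathcal U_\sigma$. Multiplying by $\mu$ raises the degree in $v_\sigma$ by at most one, so one extra interpolation point recovers the product exactly. Therefore
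$$\mathbf F_\tau\mathbf D_\tau\mathbf E_\tau=\mathbf D\quad(\tau\le T),\qquad\mathbf E_\sigma\mathbf D\mathbf F_\sigma=\mathbf D_\sigma\quad(\sigma>T).\tag{16}$$

*Matrices.* Define $\mathbf A_i$ and $\mathbf B_j$ by their blocks
$$\mathbf A_i[\tau,\nu]=A_i^0(\tau,\nu)\,\mathbf E_\tau\mathbf F_{T+\nu},\qquad\mathbf B_j[\nu,\tau]=B_j^0(\nu,\tau)\,\mathbf E_{T+\nu}\mathbf F_\tau.$$
Property 1 follows from (4).

Each matrix is a product of two block diagonal matrices with $\mathbf A_i^0\otimes\mathbf I$ or $\mathbf B_j^0\otimes\mathbf I$ between them. By (14), (15), $K\le2T$ and $J\ge2$,
$$\|\mathbf A_i\|^2\|\mathbf B_j\|^2\le\big(4\varrho^{2J-2}64^K\big)^2=2^{4+K(8J+4)}\le2^{22JT}.$$
This is property 2.

*Gains.* Fix an adjacent pair and write $w=w_{ij}$. Assign the gain $w(\sigma)\mu(\mathbf v)$ to each slot $(\sigma,\mathbf v)$. This defines $\mathbf h$ on the HD slots and $\mathbf g$ on the FD slots. By (16) and (5), block $(\nu,\nu')$ of $\mathbf B_j\mathsf{diag}(\mathbf h)\mathbf A_i$ is
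$$\sum_\tau B_j^0(\nu,\tau)\,w(\tau)\,A_i^0(\tau,\nu')\;\mathbf E_{T+\nu}\mathbf D\mathbf F_{T+\nu'}=\mathbb 1\{\nu=\nu'\}\,w(T+\nu)\,\mathbf D_{T+\nu}.$$
This proves (6). The same gains serve both directions because $w_{ij}=w_{ji}$.

It remains to choose the law of $\mu$. By (14), $4^K/|w(\sigma)|^2\in[1,\varrho^2]$. Hence there is $p_\sigma\in[0,1]$ with
$$1-p_\sigma+p_\sigma\varrho^2=4^K/|w(\sigma)|^2.$$
Take $\mu(\mathbf v)=\sum_{I\subseteq[K]}\mu_I\prod_{\sigma\in I}v_\sigma$, with independent coefficients
$$\mu_I\sim\mathcal{CN}\Big(0,\ 4^{-K}\prod_{\sigma\in I}p_\sigma\prod_{\sigma\notin I}(1-p_\sigma)\Big).$$
Then $\mu(\mathbf v)$ is circularly symmetric Gaussian with variance $4^{-K}\prod_\sigma(1-p_\sigma+p_\sigma|v_\sigma|^2)$. On $\mathcal U_\sigma$ this equals $|w(\sigma)|^{-2}$. Every gain is therefore $\mathcal{CN}(0,1)$, which is property 3. ∎

## Appendix II: Proof of Proposition 5

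Absorb each $a_l$ into $\xi_l$, so that every entry of $\mathbf H_{ji}(\mathbf z)$ is a variable or zero. Fix a schedule with $T/k=\gamma$.

For $D\ge4$, put $L=D^m$ and $L'=(D+1)^m$. Let $\mathcal Z_D(Q)$ be the set of polynomials of degree below $D$ in each variable whose coefficients are Gaussian integers of modulus at most $Q$. Positive constants $c$ and $C$ may depend on the network, the schedule, $D$, $\boldsymbol\xi$ and the exponent $\theta$ below. They do not depend on $P$, $Q$ or the code.

*Step 1: Two approximation facts.* Kleinbock [22, Theorem 1.1] proved the following. Suppose that $f_1,\dots,f_d$ are holomorphic on $\mathbb C^m$, and that $1,f_1,\dots,f_d$ are linearly independent over $\mathbb R$. Then, for almost every $\boldsymbol\xi$ and every $\theta>0$, the inequality
$$\Big|q_0+\sum_{s=1}^dq_sf_s(\boldsymbol\xi)\Big|\le\Big(\max_{s\ge1}|q_s|\Big)^{-(d-1)/2-\theta}$$
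has finitely many integer solutions with $(q_1,\dots,q_d)\ne\mathbf 0$.

Apply this to the $L$ monomials and their multiples by $\sqrt{-1}$, so that $d=2L-1$. Also discard the null set on which some nonzero polynomial with Gaussian integer coefficients vanishes. For almost every $\boldsymbol\xi$, and for all $D$, $\theta>0$ and $Q\ge1$, we obtain
$$|p(\boldsymbol\xi)|\ge c\,Q^{-(L-1)-\theta}\quad\text{for all nonzero }p\in\mathcal Z_D(Q).\tag{17}$$

Fix such a $\boldsymbol\xi$. We claim that, for all large $Q$,
$$\text{every }|x|\le1\text{ is within }Q^{-(L-2)}\text{ of some }p(\boldsymbol\xi),\quad p\in\mathcal Z_D(Q).\tag{18}$$

To prove this, put $\theta=1/(4L^2)$ and $Q_1=Q^{1-3L\theta}$. On the complex polynomials of degree below $D$ in each variable, define the norm
$$\|p\|_*=\max\Big\{Q_1^{-1}\max_{\alpha\ne0}|p_\alpha|,\ Q_1^{L-1}|p(\boldsymbol\xi)|\Big\},$$
where the $p_\alpha$ are the coefficients. Its unit ball has volume $\pi^L$ in $\mathbb R^{2L}$.

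Consider the lattice of polynomials with Gaussian integer coefficients. Its points in the unit ball lie in $\mathcal Z_D(CQ_1)$. By (17), its first minimum is at least $cQ_1^{-\theta}$. Minkowski's second theorem then bounds its last minimum by $CQ^{2L\theta}$.

Rounding with respect to $2L$ independent short vectors gives a lattice polynomial with $\|p-x\|_*\le CQ^{2L\theta}$. Its coefficients are $O(Q^{1-L\theta})$, and $|p(\boldsymbol\xi)-x|\le CQ^{-(L-1)+3/4}$. This proves (18).

*Step 2: Splitting the FD signals.* Fix a small $\delta>0$ and take $P$ large. Put
$$\rho=\sqrt P\log P,\qquad Q=\rho^{1/(L-2)},$$
so that $L\log Q\le2\log P$. Run $\ell$ independent copies of an FD code of length $n$ and power $P$, in $n$ phases. We take $\ell$ to be a multiple of $k$.

Write each transmitted sample as $x=\rho\,p(\boldsymbol\xi)+\tilde x$. If $|x|\le\rho$, use (18) to choose $p\in\mathcal Z_D(Q)$ with $|\tilde x|\le1$. Otherwise take $p=0$. With $\mathbf q_j=\sum_i\mathbf H_{ji}(\mathbf z)\mathbf p_i$, the observation to be reproduced is
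$$\mathbf y_j=\rho\,\mathbf q_j(\boldsymbol\xi)+\sum_i\mathbf H_{ji}(\boldsymbol\xi)\tilde{\mathbf x}_i+\mathbf n_j.\tag{19}$$

*Step 3: Computing $\mathbf q_j$.* Divide the copies into batches of size $k$, and apply (7) to each batch. There is a positive integer $\Delta$, depending only on $D$, the network and the schedule, such that all entries of $\Delta\mathbf s_{i,\tau}$ and $\Delta\mathbf r_{j,\tau}$ lie in $\mathcal Z_{D+1}(CQ)$.

In slot $\tau$, node $i$ sends $Q^{L'}\Delta\mathbf s_{i,\tau}(\boldsymbol\xi)$. For large $P$, its power is at most
$$CQ^{2L'+2}\le P^\kappa,\qquad\kappa=\frac{L'+2}{L-2}.$$
A listening node receives $Q^{L'}\Delta\mathbf r_{j,\tau}(\boldsymbol\xi)$ plus noise.

By (17) with $\theta=1/2$, distinct candidate polynomials give points at distance at least $cQ^{1/2}$. Nearest neighbor decoding followed by (8) therefore recovers all the $\mathbf q_j$ of a batch, unless some noise sample has modulus at least $cQ^{1/2}/2$.

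For large $P$, this event has probability below $\delta/2$, independently across batches. With probability tending to one as $\ell\to\infty$, at most $\delta\ell$ copies have wrong estimates in the phase.

*Step 4: Correcting the errors.* We use linear syndromes, as in [23]. The real and imaginary parts of the coefficients of $\mathbf q_j$ are integers of modulus at most $MQ$. They are determined by their residues modulo a prime $\wp\in(2MQ,4MQ]$. Any estimate that is not an integer is replaced by zero.

For large $\ell$, the Gilbert–Varshamov bound provides a linear code over $\mathbb F_\wp$ of length $\ell$ and distance above $2\delta\ell$, with syndromes of at most $\ell(2\delta\log\wp+2)$ bits. Each transmit antenna has $2L$ integer coefficient sequences across the copies. It sends their syndromes over each of its links.

Every coefficient sequence of $\mathbf q_j$ is a sum of such sequences. Node $j$ can therefore compute its syndrome and correct all errors from Step 3. The cost is at most $8\delta\log P+C$ bits per link, copy and phase.

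*Step 5: The remaining terms of (19).* On a link with gain $\xi_l$, write $\xi_l\tilde x=v+u$, where $v$ is a Gaussian integer and $|u|\le1$. The transmitter sends $v$ with a prefix code, using $O(1+\log(1+|\tilde x|))$ bits. Since $\log(1+s)/s^2$ is decreasing,
$$\mathbb E\big[\mathbb 1\{|x|>\rho\}\log(1+|x|)\big]\le\frac{\log(1+\rho)}{\rho^2}\,\mathbb E|x|^2.$$
By the power constraint, the expected length averaged over the phases is at most $C$.

Next, the transmitter conveys a sample of $\mathcal{CN}(u,1/M)$ by rejection sampling from a shared list of $\mathcal{CN}(0,2/M)$ variables (cf. [24]). The density ratio is at most $2e^M$. The accepted index is thus geometric with bounded mean, and costs at most $C$ bits in expectation.

The receiver now has $\xi_l\tilde x$ plus independent $\mathcal{CN}(0,1/M)$ noise. It adds these values over the links into each antenna, and adds further Gaussian noise to reach unit variance. Together with $\mathbf q_j$, this reproduces (19) exactly.

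*Step 6: Accounting.* For Step 5, reserve on each link and in each phase the mean number of bits per copy under the FD code, plus one, for each of the $\ell$ copies. Truncate the bit string if it is too long. The FD runs are independent, so the probability of truncation tends to zero as $\ell\to\infty$.

Send the bits of Steps 4 and 5 one link at a time, using point-to-point codes of power $P$ and rate $\frac12\log P$. For large $P$, this rate is below the capacity of every link.

As $n$ is fixed, the probability of any failure tends to zero with $\ell$. The power bounds hold whether or not a failure occurs. For large $P$, the average number of slots per copy and phase is at most
$$\gamma+M\Big(16\delta+\frac C{\log P}\Big)\le\gamma+17M\delta.$$
Proposition 1 gives
$$\mathcal C_{\sf FD}(P)\subseteq(\gamma+17M\delta)\,\mathcal C_{\sf HD}(P^\kappa)$$
for all large $P$. Hence $\mathcal D_{\sf FD}\subseteq\kappa(\gamma+17M\delta)\mathcal D_{\sf HD}$. Letting $\delta\to0$ and $D\to\infty$, so that $\kappa\to1$, proves (11). ∎

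## Appendix III: Proof of Proposition 6

Let $W$ collect the messages counted in $R(\Omega)$. Let $V$ collect the other messages, all states and the shared randomness. Let $U_t$ consist of $V$, the observations in $\Omega^c$ before slot $t$, and all modes in slot $t$.

The modes carry at most $N$ bits per slot. Fano's inequality therefore gives
$$nR(\Omega)-o(n)\le nN+\sum_tI\big(W;\mathbf y_{\Omega^c}[t]\mid U_t\big).$$

Given $U_t$, the current inputs in $\Omega^c$ are known. Let $\psi_e$ be the conditional second moment of the input of link $e$, and let $\mathbb 1_e$ indicate that $e$ is active. The Gaussian entropy bound and the Cauchy–Schwarz inequality bound the $t$th term by
$$\sum_{e:\,\Omega\to\Omega^c}\mathbb E\log\big(1+M\,\mathbb 1_e|a_e\xi_e|^2\psi_e\big).$$
Each logarithm is at most
$$\mathbb 1_e\log(1+|a_e|^2P)+\log(1+M|\xi_e|^2)+\log(1+\psi_e/P).$$

By Jensen's inequality, the last term has mean at most one after averaging over $t$. The middle term has a finite mean that does not depend on $P$ or the path losses. The time-averaged law of the transmit set is the same for every $\Omega$. Passing to a convergent subsequence of these laws proves (12). ∎

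## Appendix IV: Proof of Proposition 8

*Construction.* Let $r\ge3$ be an integer, and put $b=r^2$ and $N_R=b^b$. Number the relays $1,\dots,N_R$. For $0\le v\le b$, split them into consecutive *level-$v$ blocks* of size $b^v$.

For each $v<b$, join every level-$v$ block to the block $r$ places later, if there is one, by an independent uniformly random bijection. Each resulting forward link has exponent $1/(rb^v)$. The source is linked to the first $N_R/r$ relays, and the last $N_R/r$ relays are linked to the destination. These links have exponent $b$.

A level-$v$ link has length strictly between $(r-1)b^v$ and $(r+1)b^v$, so different levels share no link. The links of level $v$ form $rb^v$ node-disjoint paths. Each starts among the first $N_R/r$ relays and ends among the last $N_R/r$.

*FD lower bound.* Noisy network coding [25, Theorem 1] achieves every rate below
$$\min_\Omega\Big[I(X_\Omega;\hat Y_{\Omega^c},Y_d\mid X_{\Omega^c})-I(Y_\Omega;\hat Y_\Omega\mid X,\hat Y_{\Omega^c},Y_d)\Big],$$
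for independent inputs and local quantizations $\hat Y_j$. Here $\Omega$ ranges over the sets containing the source but not the destination $d$.

Include the state in the destination's observation. Take $\mathcal{CN}(0,1)$ inputs, and let $\hat Y_j$ be the received signal plus independent $\mathcal{CN}(0,1)$ noise. With $\mathbf H_\Omega$ the channel matrix across the cut, this gives
$$C_{\sf FD}(1)\ge\min_\Omega\mathbb E\log\det\big(\mathbf I+\tfrac12\mathbf H_\Omega\mathbf H_\Omega^\dagger\big)-N.\tag{20}$$

Consider any node-disjoint set of links crossing the cut, and let $\mathbf H'$ be the square submatrix with these links on its diagonal. By the Cauchy–Binet formula, the determinant in (20) is at least $|\det(\mathbf H'/\sqrt2)|^2$.

The entries are independent and circularly symmetric, and $\log|\det\mathbf H'|$ is subharmonic in each of them. Setting the off-diagonal entries to zero therefore cannot increase its mean. The cut value is thus at least $\log\rho$ times the total exponent of the chosen links, minus a constant.

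If a source or destination link crosses the cut, it alone has exponent $b$. Otherwise every path has a crossing link, and we pick one on each. Process the levels in increasing order, discarding links that touch a link already kept. At level $v$ we discard at most $2r\sum_{v'<v}b^{v'}\le2rb^v/(b-1)$ of the $rb^v$ links. Hence
$$C_{\sf FD}(1)\ge b\Big(1-\frac2{b-1}\Big)\log\rho-O(1).\tag{21}$$

*Directed cuts.* For a relay set $S$, let $\varphi(S)$ count the constructed relay-to-relay links from $S$ to its complement. Let $f_v(x)$ be the density of $S$ in the level-$v$ block containing $x$. Then
$$\mathbb E\varphi(S)=\sum_{v<b}\ \sum_{x\le N_R-rb^v}f_v(x)\big(1-f_v(x+rb^v)\big).$$

Put $d_v=f_v-f_{v+1}$. These martingale differences are orthogonal, so $\sum_{v,x}d_v(x)^2\le N_R/4$. By the Cauchy–Schwarz inequality, $\sum_{v,x}|d_v(x)|\le N_Rr/2$.

For all but a fraction $1/r$ of the relays $x$, both $x$ and $x+rb^v$ lie in the same level-$(v+1)$ block. The corresponding summand is then at most $\frac14+|d_v(x)|+|d_v(x+rb^v)|$. Consequently,
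$$\mathbb E\varphi(S)\le bN_R\Big(\frac14+\frac2r\Big).$$

Reveal the bijections one value at a time. There are at most $bN_R$ steps. Each changes the conditional mean of $\varphi(S)$ by at most two, as one sees by exchanging two images. Azuma's inequality gives
$$\Pr\big(\varphi(S)>\mathbb E\varphi(S)+3N_Rr\big)\le e^{-9N_R/8}<2^{-N_R}.$$
By the union bound, we can fix the bijections so that
$$\varphi(S)\le bN_R\Big(\frac14+\frac5r\Big)\quad\text{for every }S.\tag{22}$$

*HD upper bound.* Average (12) over the cuts consisting of the source and relays $1,\dots,x$, where $N_R/r\le x\le N_R-N_R/r$. There are at least $N_R(1-2/r)$ such cuts, and only relay-to-relay links cross them. A level-$v$ link crosses at most $(r+1)b^v$ of them. By (22),
$$C_{\sf HD}(c)\le\frac{1+1/r}{1-2/r}\Big(\frac14+\frac5r\Big)\,b\log\rho+O(1).\tag{23}$$
The ratio of the coefficients in (21) and (23) tends to four as $r\to\infty$. This proves (13) for an acyclic network.

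Finally, add the reciprocal of every link. The entries of each $\mathbf H_\Omega$ remain independent, so (21) still holds. No added link leaves any of the cuts used for (23), so that bound also holds. ∎
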